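\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[text={16cm,24cm}]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\op}[1]{\mathsf{#1}}

\title[Non-ergodic elementary PCAs with periodic rates]{Non-ergodic elementary probabilistic cellular automata with periodic rates, arbitrarily close to percolation games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is a long-standing question whether a probabilistic cellular automaton with two states, two neighbours and positive rates must be ergodic. One of the unresolved regions surrounds the NOR rule, and contains the automata of percolation games on $\Z^2$. We show that the answer is negative once the rule may vary periodically in space and time, and that this happens arbitrarily close to these games. Take any elementary rule that fails to be decreasing, by however little. It can be placed on a sparse periodic set, among site percolation game rules with arbitrarily small trap and target probabilities, so that the resulting automaton remembers a bit forever. For the noisy East model, to which the continuous-time question reduces, we locate the onset of this phenomenon up to a constant factor. If $\rho$ is the East density and $\sigma$ the density of the noise, the system forgets its initial state under every modulation of the rates when $\sigma<2\rho$, while a periodic modulation makes it non-ergodic when $\sigma\geqslant C\rho$. The first statement gives new cases of the conjecture with constant rates. That conjecture remains open in general.
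\end{abstract}

\subjclass[2020]{60K35, 37B15, 91A46, 68Q80}
\keywords{probabilistic cellular automata; ergodicity; positive rates conjecture; percolation games; East model}
\maketitle

\section{Introduction}\label{sec:intro}

The \emph{positive rates conjecture} asserted that a one-dimensional probabilistic cellular automaton (PCA) forgets its initial configuration if every local transition has positive probability. G\'acs \cite{G86,G01} refuted it with an automaton that has an enormous alphabet. The conjecture is still open for \emph{elementary} PCAs, in which each cell holds one bit and is updated from its own bit and that of its right neighbour. The classical criteria for these automata, collected in Chapter 7 of \cite{Toom}, cover most of the parameter space. They leave out the neighbourhoods of the deterministic rules NOR and NAND.

\emph{Percolation games} lie in these neighbourhoods. Label each vertex of $\Z^2$, independently, a trap with probability $p$, a target with probability $q$, and open otherwise. Two players alternately move a token one step up or to the right. Moving onto a trap loses, and moving onto a target wins. An open vertex is losing for the player about to move exactly when neither of its successors is losing. The outcomes on successive diagonals therefore evolve by a noisy NOR rule. Holroyd, Marcovici and Martin \cite{HMM} proved that this PCA is ergodic whenever $p+q>0$. Bhasin, Karmakar, Podder and Roy \cite{BKPR} added traps on edges, and proved ergodicity on further regions accumulating at NOR. They point to the full neighbourhood of NOR as the main challenge.

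One might hope that the entire neighbourhood is ergodic for a simple reason, namely that a slightly noisy NOR is too weak to protect information. We prove that there is no such reason: every neighbourhood of NOR contains four rules which, arranged periodically in space and time, remember a bit forever. Three of them are game rules from \cite{HMM}. The fourth can be \emph{any} rule that fails to be decreasing in its inputs, including one that differs from a game rule by an arbitrarily small fraction of the noise.

In continuous time, the open part of the elementary problem consists of noisy East models \cite{GM25,GM26}. We find periodic counterexamples there as well. We also prove a positive result which shows that their range of parameters is optimal up to a constant factor.

\subsection{What is settled here, and what is not}
We do not prove or disprove the conjecture for a single rule used everywhere. Our counterexamples vary in both space and time. They rely on G\'acs's theorem, so their periods are very large. They do show that any proof of the conjecture has to make essential use of homogeneity, both near NOR and for the noisy East model. A criterion that continues to apply when the rule varies from one update to the next cannot cover either region. Our progress on the homogeneous conjecture itself is Theorem~\ref{thm:east}(a).

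\subsection{Organization of the rest of the paper}
The models and main results are stated in \S\ref{sec:results}, and earlier work is discussed in \S\ref{sec:lit}. In \S\ref{sec:reduction} we state our main technical result, Theorem~\ref{thm:program}, and deduce Theorem~\ref{thm:main} from it. Theorem~\ref{thm:program} is proved in \S\ref{sec:program}, and Theorem~\ref{thm:east} in \S\ref{sec:east}.

\section{Formal description of our automata and the main results}\label{sec:results}

\subsection{Elementary PCAs with periodic rules}
An \emph{elementary rule} is a vector $\theta=(\theta_{00},\theta_{01},\theta_{10},\theta_{11})\in[0,1]^4$, where $\theta_{ab}$ is the probability of output $1$ on inputs $(a,b)$. The rule has \emph{positive rates} if it lies in $(0,1)^4$, and is \emph{symmetric} if $\theta_{01}=\theta_{10}$. It is \emph{decreasing} if
\begin{equation}\label{eq:dec}
\theta_{00}\geqslant\theta_{01}\geqslant\theta_{11}\qquad\text{and}\qquad\theta_{00}\geqslant\theta_{10}\geqslant\theta_{11}.
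\end{equation}
The NOR rule is $(1,0,0,0)$. Writing $1$ for a losing position, the rule of the site percolation game is
\[
G_{p,q}=(1-p,\,q,\,q,\,q).
\]
We realize it by labels. An update is a \emph{trap}, with output $0$, with probability $p$. It is a \emph{target}, with output $1$, with probability $q$. Otherwise it is \emph{open} and outputs the NOR of its inputs. These rules are decreasing, as are all the game rules of \cite{BKPR}.

A \emph{field} is a family of rules $(\theta^{i,t})_{i\in\Z,\,t\geqslant0}$. It defines a Markov chain $(X_t)$ on $\{0,1\}^{\Z}$: given the past, the bits $X_{t+1}(i)$ are independent, and $X_{t+1}(i)$ is the output of $\theta^{i,t}$ on the inputs $(X_t(i),X_t(i+1))$. The field is \emph{periodic} if, for some $N\geqslant1$, we have $\theta^{i+N,t}=\theta^{i,t+N}=\theta^{i,t}$ for all $i,t$.

A periodic field \emph{remembers a bit} if there are configurations $\xi^0,\xi^1$ and a local function $f:\{0,1\}^\Z\to\{0,1\}$ such that
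\begin{equation}\label{eq:remember}
\Prob_{\xi^b}\big[f(X_{nN})=b\big]\geqslant 2/3\qquad\text{for all }n\geqslant0\text{ and }b\in\{0,1\}.
\end{equation}
Subsequential Ces\`aro limits from $\xi^0$ and $\xi^1$ are then distinct stationary distributions of the $N$-step kernel. In particular, the system is not ergodic.

\begin{theorem}\label{thm:main}
Let $\theta^*$ be any elementary rule that is not decreasing, and let $\delta\in(0,1/2)$. There exist $\eta\in(0,\delta)$ and a periodic field that remembers a bit and takes its values in
\begin{equation}\label{eq:four}
\{G_{\eta,\eta},\;G_{\delta,\eta},\;G_{\eta,\delta},\;\theta^*\}.
\end{equation}
The rule $\theta^*$ is used at a fraction less than $\delta$ of the space-time sites.
\end{theorem}

Taking $\theta^*=\big(1-\frac\delta2,\frac\delta2,\frac\delta2,(1+\delta)\frac\delta2\big)$ gives the following.

\begin{corollary}
For every $\delta\in(0,1/2)$ there is a non-ergodic periodic field, all of whose rules are symmetric, have positive rates, lie within $\delta$ of NOR in every coordinate, and satisfy $\theta_{11}\leqslant(1+\delta)\theta_{01}$.
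\end{corollary}

Exchanging the symbols $0$ and $1$ gives the corresponding statement near NAND.

\subsection{The noisy East model}
Fix $\rho\in(0,1)$ and $\sigma\in(0,1]$. Consider the continuous-time process $(X_t)$ on $\{0,1\}^\Z$ in which site $i$ is resampled
\begin{itemize}
\item from Bernoulli$(\rho)$ at rate $\lambda_i(t)X_t(i+1)$, and
\item from Bernoulli$(\sigma)$ at rate $\nu_i(t)$.
\end{itemize}
The rates $\lambda_i(t),\nu_i(t)\geqslant0$ are uniformly bounded and piecewise constant in $t$. When they are periodic, we define remembering a bit by \eqref{eq:remember}, with $N$ the period in time.

\begin{theorem}\label{thm:east}
\begin{enumerate}[(a)]
\item Suppose $\sigma<2\rho$ and $\inf_{i,t}\nu_i(t)>0$. There is $c>0$ such that, for every local function $f$,
\[
\sup_{x,y}\big|\E_xf(X_t)-\E_yf(X_t)\big|\leqslant C_fe^{-ct}\qquad\text{for all }t\geqslant0.
\]
In particular, the process with constant rates is ergodic.
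\item There is an absolute constant $C$ such that, whenever $\sigma\geqslant C\rho$, there are strictly positive rates, periodic in $i$ and $t$, for which the process remembers a bit.
\end{enumerate}
\end{theorem}

\section{A brief review of pertinent literature}\label{sec:lit}

\subsection{Ergodicity results}
Besides \cite{HMM,BKPR}, ergodicity near NOR or NAND has been proved for certain kinds of noise by computer-assisted weight functions \cite{BGP} and by random walk arguments \cite{Casse}. Positive-rate PCAs with a stationary Bernoulli measure are ergodic \cite{MT}. Periodic rates have a precedent in this subject: Gray's theorem on attractive nearest-neighbour spin systems \cite{Gray} allows them in space, and \cite{BKPR2} treats a game whose moves depend on parity.

G{\l}uchowski and Menz \cite{GM26} conjecture that the noisy East model with constant rates is always ergodic. In our notation, they prove this for $\sigma\leqslant\rho$ and leave $\sigma>\rho$ open. Theorem~\ref{thm:east}(a) enters the latter range for every $\rho$ and for arbitrarily weak noise. Its proof uses the signed duality of Holley and Stroock \cite{HS}, with a product duality function of the kind studied in \cite{SL}. This function is bounded when $\rho\geqslant1/2$, and the argument is then classical. For $\rho<1/2$ it is unbounded, a difficulty that \cite{GM26} handles for $\sigma\leqslant\rho$ by a burn-in argument. We handle it by Lemma~\ref{lem:area}.

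\subsection{Non-ergodicity results}
Before G\'acs, Cirel'son \cite{Cir} built a one-dimensional memory whose rules vary in space and time according to a hierarchical, non-periodic pattern. We use G\'acs's theorem as a black box, as was done in \cite{MST} for a different purpose. Simulating a cellular automaton by a periodic Boolean circuit is standard when a universal set of reliable gates is available. The difficulty in Theorem~\ref{thm:main} is that no such set is given. Almost every update is a NOR, the errors that we control occur with probability at most $\delta$, and the non-monotone effect may be arbitrarily faint. We borrow three familiar devices: amplification by AND--OR networks, going back to Moore and Shannon \cite{MS}; the planar crossover made of XOR gates \cite{McC}; and alternating block partitions \cite{TM}.

\section{Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:program}}\label{sec:reduction}

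\subsection{G\'acs's theorem}
We use the following form of the discrete-time result of \cite{G01}. Its formulation with general noise is also discussed in \S2.2 of \cite{MST}.

\begin{theorem}[G\'acs]\label{thm:gacs}
There exist $k\geqslant1$, maps $\Tr:S^3\to S$ and $\varphi:S\to\{0,1\}$ with $S=\{0,1\}^k$, a constant $\epsilon_0\in(0,1)$, and configurations $\zeta^0,\zeta^1\in S^\Z$, with the following property. Let $(Y_n)$ be a random sequence in $S^\Z$ with $Y_0=\zeta^b$. Say that there is a \emph{fault} at $(m,n)$ if
\[
Y_{n+1}(m)\neq\Tr\big(Y_n(m-1),Y_n(m),Y_n(m+1)\big).
\]
Suppose that, for every $n$ and every finite $I\subset\Z$,
\begin{equation}\label{eq:faults}
\Prob\big[\text{there is a fault at }(m,n)\text{ for all }m\in I\,\big|\,Y_0,\dots,Y_n\big]\leqslant\epsilon_0^{|I|}.
\end{equation}
Then $\Prob[\varphi(Y_n(m))=b]\geqslant2/3$ for all $m,n$.
\end{theorem}

\begin{lemma}\label{lem:faults}
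Let $(Y_n)$ be adapted to a filtration $(\mathcal F_n)$, and let $R\geqslant1$. Suppose that a fault at $(m,n)$ implies an event $B_{m,n}$. Suppose also that, given $\mathcal F_n$, each $B_{m,n}$ has probability at most $\epsilon_0^R$, and the events with $m$ in any one residue class modulo $R$ are independent. Then \eqref{eq:faults} holds.
\end{lemma}
\begin{proof}
Some residue class contains at least $|I|/R$ elements of $I$. This proves the bound given $\mathcal F_n$, and \eqref{eq:faults} follows by the tower property.
\end{proof}

\subsection{A moving frame}
For $j\in\Z$ and $s\geqslant0$, put
\[
x_s(j)=X_{2s}(j-s),\qquad z_s(j+\tfrac12)=1-X_{2s+1}(j-s).
\]
We call the passage from $x_s$ to $x_{s+1}$ a \emph{cycle}. It involves one update, or \emph{gate}, for each $u\in\frac12\Z$. Gate $j+\frac12$ uses the rule $\theta^{j-s,2s}$ and produces $z_s(j+\frac12)$. Gate $j$ uses the rule $\theta^{j-s-1,2s+1}$ and produces $x_{s+1}(j)$ from the inputs
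\begin{equation}\label{eq:inputs}
\big(1-z_s(j-\tfrac12),\;1-z_s(j+\tfrac12)\big).
\end{equation}
Open gates act by
\[
z_s(j+\tfrac12)=x_s(j)\vee x_s(j+1),\qquad x_{s+1}(j)=z_s(j-\tfrac12)\wedge z_s(j+\tfrac12).
\]
A trap or a target instead \emph{forces} the value of $z$ or $x$ produced by the gate. A trap forces $z=1$ or $x=0$, and a target forces $z=0$ or $x=1$. A cycle in which all gates are open acts by the map
\[
\mathcal Cx(j)=x(j)\vee\big(x(j-1)\wedge x(j+1)\big).
\]
Two facts follow from these formulas.
\begin{enumerate}[(P1)]
\item If $x(j)=1$ and gates $j-\frac12,j,j+\frac12$ are open, then $x(j)$ remains $1$.
\item If $x(j)=x(j+1)=0$ and each of the gates $j,j+\frac12,j+1$ is open or forced to $0$, then both bits remain $0$.
\end{enumerate}

\subsection{Programs}
Fix integers $K\geqslant1$ and $H\geqslant5K+10$. The \emph{half-cell} $I_h$ is $\{hH,\dots,hH+H-1\}$. Its \emph{registers} are the sites $hH+5l$ with $1\leqslant l\leqslant K$. The \emph{reading} of a register $j$ in a configuration $x$ is $\mathcal Cx(j)$, which depends only on $x$ inside the half-cell.

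A \emph{block} is a set $I_h\cup I_{h+1}$, and its gates are the points of $\frac12\Z$ in its convex hull. A \emph{program} of duration $T$ assigns a rule to each gate of the block in each of $T$ consecutive cycles. Each gate is driven, in each cycle, by its own uniform random variable.

\begin{theorem}\label{thm:program}
Let $\theta^*$ and $\delta$ be as in Theorem~\ref{thm:main}. Let $\gamma>0$, and let $F:\{0,1\}^{2K}\to\{0,1\}^{2K}$ be any map. For all large $H$, then all large $T$, and then all small $\eta>0$, there is a program of duration $T$ with the following properties.
\begin{enumerate}[(i)]
\item Its rules belong to \eqref{eq:four}, and it uses $\theta^*$ at no more than one gate per cycle.
\item There is a \emph{failure} event of probability at most $\gamma$, determined by the variables that drive its gates, outside of which the final readings of the $2K$ registers are $F$ of their initial readings. This holds for every initial configuration on $\Z$, whatever happens at the other gates.
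\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K=2k$ and $\gamma=\epsilon_0^3/6$. \emph{Cell} $m$ is $I_{2m}\cup I_{2m+1}$, and its \emph{state} $a_m\in S$ is formed by the first $k$ readings in $I_{2m}$. We repeat the following three rounds forever. In each round, the same program runs on every block of a partition of $\Z$.
\begin{enumerate}[(A)]
\item Each cell $m$ writes $a_m$, padded with zeros, in both of its halves.
\item Each block $I_{2m+1}\cup I_{2m+2}$ reads $a_m$ and $a_{m+1}$, and writes the pair $(a_m,a_{m+1})$ in both of its halves.
\item Each cell $m$ reads $(a_{m-1},a_m)$ and $(a_m,a_{m+1})$, and writes $\Tr(a_{m-1},a_m,a_{m+1})$ as its new state.
\end{enumerate}
Extend these to maps $\{0,1\}^{2K}\to\{0,1\}^{2K}$ in any way. Apply Theorem~\ref{thm:program} to all three, with a common $H>1/\delta$, a common $T$ divisible by $2H$, and a common $\eta<\delta$. Gates between blocks use $G_{\eta,\eta}$.

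The assignment of rules is invariant under $u\mapsto u+2H$ and $s\mapsto s+3T$. Since $2H$ divides $T$, the corresponding field is periodic with $N=6T$. The frequency of $\theta^*$ is at most $1/(4H)<\delta$.

Let $Y_n(m)$ be the state of cell $m$ in $x_{3Tn}$. Choose $\xi^b$ to hold $\zeta^b$ in the appropriate registers and to vanish elsewhere, so that $Y_0=\zeta^b$. A fault at $(m,n)$ requires the failure of one of six programs: three in round A, two in round B, and one in round C. This has probability at most $6\gamma=\epsilon_0^3$ and is independent of the past. Cells at distance at least $3$ involve disjoint sets of programs. Hence Lemma~\ref{lem:faults} applies with $R=3$, and Theorem~\ref{thm:gacs} gives $\Prob[\varphi(Y_n(m))=b]\geqslant2/3$ for all $m,n$.

Let $f$ be $\varphi$ applied to the state of cell $0$. Then $f(X_{nN})=\varphi\big(Y_n(3Tn/2H)\big)$, and \eqref{eq:remember} follows.
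\end{proof}

\section{The proof of Theorem~\ref{thm:program}}\label{sec:program}

\subsection{The principal ideas behind the construction}
In the moving frame, noiseless NOR leaves well-separated bits unchanged. This lets us wait for a rare trap or target at a chosen gate. We use only forcings whose repetition does no harm, so a long wait performs an essentially deterministic operation. In this way we move and copy bits, and compute AND and OR. A rule that is not decreasing supplies a random bit that is negatively correlated with a given one. AND and OR amplify this into a reliable negation. Finally, each program begins with a cleaning stage, which removes the remains of earlier failures.

\subsection{Pulses}\label{sub:pulses}
Call $x$ \emph{settled} if $\mathcal Cx=x$, that is, if it does not contain $101$. Every configuration $\mathcal Cx$ is settled, since each of its zeros has a neighbouring zero.

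Fix a gate $u$ and a value $c$. A \emph{pulse} consists of $w+1$ cycles. In the first $w$ of them, gate $u$ uses whichever of $G_{\delta,\eta}$ and $G_{\eta,\delta}$ forces the value $c$ with probability $\delta$. All other updates use $G_{\eta,\eta}$. The pulse \emph{fires} if this forcing occurs at least once. Any other trap or target is called \emph{stray}. Until \S\ref{sub:clean}, we assume that all pulses fire and that no label is stray.

Let $\Phi$ be the cycle in which gate $u$ is forced to $c$ and all other gates are open. We name the four kinds of pulse as follows. In each case $\Phi x$ agrees with $\mathcal Cx$ at the sites not listed.
\[
\begin{array}{lll}
\text{pulse}&(u,c)&\text{values of }\Phi x\\[2pt]
\op{Erase}_j&(j+\frac12,0)&0\text{ at }j\text{ and }j+1\\
\op{Spread}_j&(j+\frac12,1)&x(j-1)\vee x(j)\text{ at }j,\quad x(j+1)\vee x(j+2)\text{ at }j+1\\
\op{Zero}_j&(j,0)&0\text{ at }j\\
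\op{One}_j&(j,1)&1\text{ at }j
\end{array}
\]

\begin{lemma}\label{lem:pulses}
Let $x$ be settled and $a,b\in\{0,1\}$. The following pulses have the stated effect, change no other site, and leave a settled configuration.
\begin{enumerate}[(i)]
\item $\op{Erase}_j$ sets the sites $j,j+1$ to $0$.
\item $\op{Spread}_j$ turns $(a,0,0,b)$ on $[j-1,j+2]$ into $(a,a,b,b)$.
\item $\op{Spread}_{j-1}$ turns $(0,a,a,b,b)$ on $[j-2,j+2]$ into $(0,a,a\vee b,b,b)$.
\item $\op{Zero}_j$ turns $(a,a,b,b)$ on $[j-1,j+2]$ into $(a,a\wedge b,b,b)$.
\item $\op{One}_j$ turns $(0,0,0,b,0,0)$ on $[j-2,j+3]$ into $(0,0,1,b,0,0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A pulse that fires applies a sequence of the maps $\mathcal C$ and $\Phi$ that contains $\Phi$ and ends with $\mathcal C$. Put $y=\Phi x$. If $\Phi y=\Phi\mathcal Cy=y$, the configuration equals $x$ until the first forcing and belongs to $\{y,\mathcal Cy\}$ afterwards. The result is then $\mathcal Cy$.

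In (i), (ii), (iii) and (v), the table shows that $y$ is the stated configuration. It is settled and satisfies $\Phi y=y$. In (iv), $y$ shows $(a,0,b,b)$ and $\mathcal Cy$ shows $(a,a\wedge b,b,b)$, and $\Phi$ maps both to $y$.
\end{proof}

\subsection{Monotone operations on a row}\label{sub:rows}
A \emph{row} is a finite sequence of bits stored at sites that are at least $3$ apart, with zeros everywhere else. Every row is settled.

\emph{Moving.} Let a bit be at $j-1$, with the next bit at $j+3$ or beyond. The pulses $\op{Spread}_j$ and $\op{Erase}_{j-2}$ move it to $j$. The game rules are symmetric, so the mirror image moves a bit to the left. The bits can therefore be repositioned at will, subject to their order and spacing. We do this to make room before each operation below.

\emph{Deleting.} A bit at $j$ is removed by $\op{Erase}_j$.

\emph{Duplicating.} The pulses $\op{Spread}_{j+1}$, $\op{Spread}_{j+2}$, $\op{Spread}_{j+3}$ extend a bit at $j$ over $[j,j+3]$. Then $\op{Erase}_{j+1}$ leaves copies at $j$ and $j+3$.

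\emph{AND and OR of consecutive bits.} Place $a$ at $j-1$ and $b$ at $j+2$, and apply $\op{Spread}_j$. Now $\op{Zero}_j$ writes $a\wedge b$ at $j$, or alternatively $\op{Spread}_{j-1}$ writes $a\vee b$ there. Finish with $\op{Erase}_{j-2}$ and $\op{Erase}_{j+1}$.

\subsection{Negation}
This is the only step that uses $\theta^*$.

\begin{lemma}\label{lem:weak}
There are $\alpha_0>\alpha_1$ in $[0,1]$ such that, with one use of $\theta^*$, a bit $b$ of a row can be replaced by a Bernoulli$(\alpha_b)$ bit. The new bit is a function of $b$ and of the variable driving that gate.
\end{lemma}
\begin{proof}
One of the four inequalities in \eqref{eq:dec} fails for $\theta^*$. Reflection exchanges the two inputs of a gate, so two cases suffice.

Suppose $\theta^*_{11}>\theta^*_{10}$. Place $b$ at $j+1$, and run one cycle in which gate $j$ uses $\theta^*$ and the other gates use $G_{\eta,\eta}$. By \eqref{eq:inputs}, the inputs of gate $j$ are $(1,1-b)$. The bit written at $j$ is thus as required, with $(\alpha_0,\alpha_1)=(\theta^*_{11},\theta^*_{10})$. The configuration is settled, and $\op{Erase}_{j+1}$ removes $b$.

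Suppose $\theta^*_{01}>\theta^*_{00}$. Place $b$ at $j$, apply $\op{One}_{j-1}$, and run the same cycle. The inputs of gate $j$ are now $(0,1-b)$, so $(\alpha_0,\alpha_1)=(\theta^*_{01},\theta^*_{00})$. The configuration is again settled, and $\op{Erase}_{j-2}$ removes the auxiliary $1$.
\end{proof}

\begin{lemma}\label{lem:not}
For every $\beta>0$ there is a sequence of operations that replaces a bit of a row by its negation. It is correct for both values of the bit outside an event of probability at most $\beta$, determined by the variables driving its $\theta^*$ gates.
\end{lemma}
\begin{proof}
Let $d\geqslant1$ and $M=\lceil d\alpha_0^{-d}\rceil$. Make $Md$ copies of $b$ and apply Lemma~\ref{lem:weak} to each. Take the AND of each of the $M$ consecutive groups of $d$ bits, and then the OR of the results. For $b=0$, the output is $0$ with probability $(1-\alpha_0^d)^M\leqslant e^{-d}$. For $b=1$, the output is $1$ with probability at most
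\[
M\alpha_1^d\leqslant d(\alpha_1/\alpha_0)^d+\alpha_1^d.
\]
The sum of the two bounds tends to $0$ as $d\to\infty$.
\end{proof}

\begin{lemma}\label{lem:circuits}
Every map between binary words of fixed positive lengths is a composition of the following operations: deleting a bit, duplicating a bit, negating a bit, and replacing two consecutive bits by their AND or their OR.
\end{lemma}
\begin{proof}
With $c=\neg(a\wedge b)$, the sequence
\[
(a,b)\to(a,a,b,b)\to(a,c,b)\to(a,c,c,b)\to(a\wedge c,\,c\wedge b)\to(a\oplus b)
\]
computes XOR. The sequence
\[
(a,b)\to(a,a,b)\to(a,a\oplus b)\to(a,a\oplus b,a\oplus b)\to(b,a\oplus b)\to(b,b,a\oplus b)\to(b,a)
\]
exchanges two consecutive bits. With exchanges available, any Boolean circuit can be evaluated.
\end{proof}

\subsection{Cleaning, and conclusion of the proof}\label{sub:clean}
Decompose $F$ by Lemma~\ref{lem:circuits}. Implement each negation by Lemma~\ref{lem:not}, with $\beta$ so small that the exceptional events have total probability at most $\gamma/3$. This fixes the number of bits in every intermediate row. For all large $H$, we can therefore move the bits from the registers to the middle of the block, compute $F$, and return the output to the registers. No gate within distance $2$ of an end of the block is pulsed or uses $\theta^*$.

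Precede this computation by a \emph{cleaning stage} of $w$ cycles. In it, each gate $j+\frac12$ of the block for which neither $j$ nor $j+1$ is a register uses $G_{\eta,\delta}$, and so forces $z=0$ with probability $\delta$. All other gates use $G_{\eta,\eta}$. Suppose that each of these cleaning gates fires at least once, and that no label in the block is stray. Let $x$ be the initial configuration.
\begin{itemize}
\item Every site of the block other than a register is adjacent to a cleaning gate. When that gate fires it creates a pair of zeros, which persists by (P2).
\item If a register $j$ has $\mathcal Cx(j)=1$, then it holds $1$ after the first cycle, and keeps this value by (P1).
\item If a register $j$ has $\mathcal Cx(j)=0$, then it belongs to a pair of zeros in $x$, which persists by (P2).
\end{itemize}
After cleaning, the block thus contains a row whose bits are the initial readings. By (P2), the two sites at each end of the block remain $0$ from then on. The block consequently evolves as if the configuration outside it were zero, and the computation proceeds as described above. It ends with a row, whose readings are its bits.

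Choose $w$ so that the probability that some pulse or cleaning gate does not fire is at most $\gamma/3$. This is possible because each fails to fire with probability $(1-\delta)^w$, and their number does not depend on $w$. Reach any sufficiently large duration $T$ by appending cycles that use only $G_{\eta,\eta}$. Finally, take $\eta\leqslant\gamma/(24HT)$. There are at most $4HT$ updates in the program, so a stray label occurs with probability at most $8HT\eta\leqslant\gamma/3$.

The failure event is the union of the three events just bounded by $\gamma/3$. It is determined by the variables driving the gates of the block. This proves Theorem~\ref{thm:program}.\qed

\section{The proof of Theorem~\ref{thm:east}}\label{sec:east}

\subsection{Forgetting when $\sigma<2\rho$}
Let $\Lambda>0$ bound all rates. For finite $A\subset\Z$, put
\[
\chi_A(x)=\prod_{i\in A}\big(1-x(i)/\rho\big).
\]
These functions span the local functions, and $|\chi_A|\leqslant e^{g|A|}$ with $g=\log(1/\rho)$. Let $\kappa=1-\sigma/\rho$, so that $|\kappa|<1$. We have
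\[
x(i)=\rho(1-\chi_{\{i\}}),\qquad x(i)\chi_{\{i\}}=-(1-\rho)(1-\chi_{\{i\}}).
\]
Hence the generator maps $\chi_A$ to
\begin{equation}\label{eq:dual}
\sum_{\substack{i\in A\\ i+1\notin A}}\lambda_i\rho\,(\chi_{A\cup\{i+1\}}-\chi_A)
+\sum_{\substack{i\in A\\ i+1\in A}}\lambda_i(1-\rho)(\chi_{A\setminus\{i+1\}}-\chi_A)
+\sum_{i\in A}\nu_i(\kappa\chi_{A\setminus\{i\}}-\chi_A).
\end{equation}

We may assume that $\lambda_i=0$ for all $i$ beyond some large cutoff. Our bounds will not depend on the cutoff, which can then be removed by finite speed of propagation. With the cutoff, the following duality is an identity between finite matrices.

Fix $t$. Let $(A_s)_{0\leqslant s\leqslant t}$ start from $A$ and use the rates at time $t-s$. It makes the jumps indicated by the first two sums in \eqref{eq:dual}, and also loses each of its elements $i$ at rate $|\kappa|\nu_i$. Let $J$ count the jumps of this last kind. The Feynman--Kac formula gives
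\[
\E_x\chi_A(X_t)=\E\Big[(\operatorname{sgn}\kappa)^J\exp\Big(-(1-|\kappa|)\int_0^t\sum_{i\in A_s}\nu_i(t-s)\,ds\Big)\chi_{A_t}(x)\Big],
\]
with the convention $0^0=1$. The event $\{A_t=\varnothing\}$ contributes a term independent of $x$. On its complement, $|A_s|\geqslant1$ for all $s\leqslant t$. With $c=\frac12(1-|\kappa|)\inf\nu_i(t)$, we obtain
\begin{equation}\label{eq:diff}
\big|\E_x\chi_A(X_t)-\E_y\chi_A(X_t)\big|\leqslant2e^{-ct}\,\E\exp\Big(g|A_t|-c\int_0^t|A_s|\,ds\Big).
\end{equation}
Part (a) now follows from the next lemma. The reason it holds is that, on a line, the dual cannot become large without having swept out a space-time area much greater than its final size.

\begin{lemma}\label{lem:area}
Let $v=\Lambda e^g$. If $\log(1+vt)\geqslant vg/c$, the expectation in \eqref{eq:diff} is at most $1$.
\end{lemma}
\begin{proof}
For $i\in A$, let $d_i$ be the distance to the next element of $A$ on the right, or $\infty$ if there is none. For $\ell\geqslant1$, put
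\[
V_\ell(A)=\sum_{i\in A}\min(d_i,\ell),\qquad n_\ell(A)=\#\{i\in A:d_i>\ell\}.
\]
Then $V_\ell(A)$ is the Lebesgue measure of $A+[0,\ell]$. It is increasing in $A$, and
\[
V_1(A)=|A|,\qquad V_\ell(A)\leqslant\ell|A|,\qquad \partial_\ell V_\ell(A)=n_\ell(A)\ \text{ for almost every }\ell.
\]
If $i\in A$ and $i+1\notin A$, adding $i+1$ increases $V_\ell$ by at most $1$, and not at all when $d_i\leqslant\ell$.

Set $\ell_s=1+v(t-s)$ and $h_s=\max\{0,\,g-(c/v)\log\ell_s\}$. Then $h_0=0$, $h_t=g$, and $0\leqslant h_s'\leqslant c/\ell_s$. Define
\[
M_s=\exp\Big(h_sV_{\ell_s}(A_s)-c\int_0^s|A_r|\,dr\Big).
\]
Between jumps, the derivative of $\log M_s$ is at most
\[
(c/\ell_s)V_{\ell_s}(A_s)-vh_sn_{\ell_s}(A_s)-c|A_s|\leqslant-vh_sn_{\ell_s}(A_s).
\]
Removals do not increase $M_s$. Additions contribute to its drift at most
\[
M_s\,\Lambda(e^{h_s}-1)\,n_{\ell_s}(A_s)\leqslant M_s\,vh_s\,n_{\ell_s}(A_s).
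\]
So $(M_s)$ is a supermartingale, and $\E M_t\leqslant M_0=1$.
\end{proof}

\subsection{Remembering when $\sigma\geqslant C\rho$}
Divide $\Z$ into \emph{segments} of $L=\lceil(\sigma\rho)^{-1/2}\rceil$ sites. Then $\sigma L\geqslant\sqrt C$ and $\rho L\leqslant2/\sqrt C$. Let $y_j=1$ if segment $j$ contains a $1$, and $y_j=0$ otherwise.

We use two kinds of operation, each lasting a time $\tau$. All rates not mentioned equal $\eta$, and for now we ignore the clocks of rate $\eta$.

The operation $\op{Fill}_j$ takes $\nu_i=1$ on segment $j$. It sets $y_j=1$, except with probability at most $e^{-\sigma L}+Le^{-\tau}$.

For $d\in\{1,2\}$, the operation $\op{Keep}_{j,d}$ takes $\lambda_i=1$ at every site of segments $j,\dots,j+d$ except the last site. An empty window stays empty. Otherwise, the rightmost $1$ of the window stays in place and the sites to its right stay $0$. The sites to its left form an irreducible finite Markov chain whose stationary law is the Bernoulli$(\rho)$ product measure. Thus the operation keeps only the rightmost $1$ among $y_j,\dots,y_{j+d}$, except with probability $3\rho L+o(1)$ at most as $\tau\to\infty$, uniformly in the starting state.

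Suppose for the moment that all operations work as intended. Whatever the overwritten segments held before, we can do the following.
\begin{itemize}
\item $\op{Fill}_{j-1}$ and $\op{Keep}_{j-1,1}$ write $\neg y_j$ in segment $j-1$. Doing this twice copies $y_j$ to segment $j-2$.
\item $\op{Fill}_{j-1}$ and $\op{Keep}_{j-1,2}$ write the NOR of $y_j$ and $y_{j+1}$ in segment $j-1$.
\item $\op{Fill}_{j-1}$, $\op{Keep}_{j-2,1}$ and $\op{Keep}_{j-1,1}$ write $(0,\neg y_j)$ in segments $j-2,j-1$. Taking their NOR copies $y_j$ to segment $j-3$.
\end{itemize}
Hence, for every $d\geqslant2$, we can copy $y_j$ to segment $j-d$ while altering only $y_{j-d},\dots,y_{j-1}$.

A finite sequence of bits can therefore be rewritten further to the left, its bits being treated from left to right. In doing so we may omit a bit, write a bit twice, or write two consecutive bits in adjacent segments and take their NOR. These give all the operations of Lemma~\ref{lem:circuits}. So any fixed Boolean map can be applied to the sequence, using a bounded stretch of segments on its left.

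Group the segments into intervals $J_m$ of $W$ segments, with $W$ a large constant, and store a word $a_m$ at the right end of $J_m$. Given a map $F$, carry out these steps for all $m$ in parallel.
\begin{enumerate}[(1)]
\item Compute $(a_m,a_m)$, and move the first copy to the left end of $J_m$.
\item Compute $F(a_m,a_{m+1})$ from the second copy of $a_m$ and the first copy of $a_{m+1}$.
\item Move the result to the middle of $J_m$, and then to the right end of $J_{m-1}$.
\end{enumerate}
For large $W$, different values of $m$ use disjoint segments in each step. Run this procedure once to form the pairs $(a_m,a_{m+1})$, and once more to apply $\Tr$. Repeat these two runs periodically, and let $Y_n(m)$ be the word at the right end of $J_{m-3n}$ after $n$ periods. When the operations work as intended, $(Y_n)$ has no faults.

At the level of segments, this schedule does not depend on $\rho$, $\sigma$, $\tau$ or $\eta$. Trace the word $Y_{n+1}(m)$ back through one period, collecting every earlier operation whose window overlaps that word or a window already collected. There are absolute constants $D$ and $R$ such that at most $D$ operations are collected, and the segments involved are disjoint for values of $m$ that differ by at least $R$.

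Let $B_{m,n}$ be the event that, during the period, either a clock of rate $\eta$ rings in these segments, or, with those clocks suppressed, one of the collected operations does not work as intended. A fault at $(m,n)$ implies $B_{m,n}$. Given the past, $B_{m,n}$ depends only on the clocks and resampling variables in these segments. Its conditional probability is at most
\[
D\big(e^{-\sqrt C}+6/\sqrt C\big)+o(1),
\]
as first $\tau\to\infty$ and then $\eta\to0$. Choose $C$ so that the first term is less than $\epsilon_0^R$, and then choose $\tau$ and $\eta$. Lemma~\ref{lem:faults} and Theorem~\ref{thm:gacs} now give \eqref{eq:remember}, where $\xi^b$ encodes $\zeta^b$ and $f$ is $\varphi$ applied to the word at the right end of $J_0$. This proves part (b).\qed

\begin{thebibliography}{99}
\bibitem{BKPR} D. Bhasin, S. Karmakar, M. Podder and S. Roy. Generalized percolation games on the 2-dimensional square lattice, and ergodicity of associated probabilistic cellular automata. arXiv:2405.12199.
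\bibitem{BKPR2} D. Bhasin, S. Karmakar, M. Podder and S. Roy. Ergodicity of a generalized probabilistic cellular automaton with parity-based neighbourhoods. arXiv:2212.01753.
\bibitem{BGP} G. Bresler, C. Guo and Y. Polyanskiy. Linear programs with polynomial coefficients and applications to 1D cellular automata. arXiv:2204.06357.
\bibitem{Casse} J. Casse. Ergodicity of some probabilistic cellular automata with two letters alphabet via random walks. arXiv:2212.02176.
\bibitem{Cir} B. S. Cirel'son. Reliable storage of information in a system of unreliable components with local interactions. In \emph{Locally Interacting Systems and Their Application in Biology}, Lecture Notes in Math. 653, Springer, 1978, 15--30.
\bibitem{G86} P. G\'acs. Reliable computation with cellular automata. \emph{J. Comput. System Sci.} 32 (1986), 15--78.
\bibitem{G01} P. G\'acs. Reliable cellular automata with self-organization. \emph{J. Stat. Phys.} 103 (2001), 45--267. Corrected and strengthened version: arXiv:math/0003117.
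\bibitem{GM25} M. G{\l}uchowski and G. Menz. Ergodicity criterion for one-sided, one-dimensional IPS with a long-lived state. arXiv:2508.08459.
\bibitem{GM26} M. G{\l}uchowski and G. Menz. Ergodicity without monotonicity: patch-positive spin systems. arXiv:2611.17861.
\bibitem{Gray} L. F. Gray. The positive rates problem for attractive nearest neighbor spin systems on $\Z$. \emph{Z. Wahrsch. Verw. Gebiete} 61 (1982), 389--404.
\bibitem{HS} R. Holley and D. W. Stroock. Dual processes and their application to infinite interacting systems. \emph{Adv. Math.} 32 (1979), 149--174.
\bibitem{HMM} A. E. Holroyd, I. Marcovici and J. B. Martin. Percolation games, probabilistic cellular automata, and the hard-core model. \emph{Probab. Theory Related Fields} 174 (2019), 1187--1217.
\bibitem{MT} I. Marcovici and S. Taati. Positive-rate PCA and IPS with stationary Bernoulli measures are rapidly forgetful. arXiv:2605.16904.
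\bibitem{MST} H. Marsan, M. Sablik and I. T\"orm\"a. A perturbed cellular automaton with two phase transitions for the ergodicity. arXiv:2507.03485.
\bibitem{McC} W. F. McColl. Planar crossovers. \emph{IEEE Trans. Comput.} C-30 (1981), 223--225.
\bibitem{MS} E. F. Moore and C. E. Shannon. Reliable circuits using less reliable relays. \emph{J. Franklin Inst.} 262 (1956), 191--208 and 281--297.
\bibitem{SL} A. Sudbury and P. Lloyd. Quantum operators in classical probability theory II: the concept of duality in interacting particle systems. \emph{Ann. Probab.} 23 (1995), 1816--1830.
\bibitem{TM} T. Toffoli and N. Margolus. \emph{Cellular Automata Machines}. MIT Press, 1987.
\bibitem{Toom} A. L. Toom, N. B. Vasilyev, O. N. Stavskaya, L. G. Mityushin, G. L. Kurdyumov and S. A. Pirogov. Discrete local Markov systems. In \emph{Stochastic Cellular Systems: Ergodicity, Memory, Morphogenesis}, Manchester University Press, 1990.
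\end{thebibliography}

\end{document}
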